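# Isomorphism testing: from Gromov–Wasserstein couplings to near-linear query complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many entries of two unknown adjacency matrices must be read to decide whether the graphs are isomorphic or far from it? For graphs on $n$ vertices, Fischer and Matsliah proved a lower bound of $\Omega(n)$, and Onak and Sun proved an upper bound of $n\,2^{O(\sqrt{\log n})}$. We close this gap up to logarithmic factors with a tester that makes $O(n\log^{7/2}n)$ queries. The tester is non-adaptive, and we show that every non-adaptive tester needs $\Omega(n\log n)$ queries. More generally, for every primitive permutation group of degree $N$ other than the alternating and symmetric groups, testing the equivalence of two unknown strings takes $\widetilde\Theta(\sqrt N)$ queries. The proof applies a sample-size trade-off, similar to one in covariance alignment, to a small family of Gromov–Wasserstein couplings.

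## 1 Introduction

Large networks rarely come with a common labelling of their nodes, and reading one in full can be too expensive. It is natural to ask how many measurements are needed to learn whether two networks agree up to relabelling. We answer this question, up to logarithmic factors, in the dense model of property testing.

Let $G$ be a known group of permutations of a set $\mathcal X$ of $N$ *positions*, and let $A,B:\mathcal X\to[0,1]$ be unknown. Define
$$
\operatorname{dist}_G(A,B)=\min_{g\in G}\frac1N\sum_{e\in\mathcal X}|A(e)-B(ge)|.
$$
An *$\varepsilon$-tester* is a randomized algorithm that queries entries of $A$ and $B$. It must accept with probability at least $2/3$ if the distance is zero, and reject with probability at least $2/3$ if the distance is at least $\varepsilon$. It is *non-adaptive* if it chooses all queries in advance. Graph isomorphism is the case where $G=S_n$ acts on the $N=\binom n2$ pairs of vertices.

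Fischer and Matsliah [FM08] studied four versions of the graph problem: the error is one-sided or two-sided, and one graph is known or neither is. They determined three of them up to logarithmic factors. The fourth is the version above, which they placed between $\Omega(n)$ and $\widetilde O(n^{5/4})$. Onak and Sun [OS18] lowered the upper bound to $n\,2^{O(\sqrt{\log n})}$ for constant $\varepsilon$. To our knowledge this is the best previous result.

A trade-off similar to ours appears in the work of Han, Rigollet and Stepaniants [HRS23] on a different problem, the alignment of two $d\times d$ sample covariance matrices. They show that alignment requires much less data than estimation of the covariance. Their objective is bilinear in two independent samples, so after a union bound the cost of not knowing the covariance takes the form
$$
\text{product of the sample sizes}\ \gtrsim\ \text{dimension}\times\log(\text{number of alignments}).\tag{1}
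$$
In their model the right side is $d^2\times d\log d$. They also show that nothing is lost by relaxing permutations to couplings, which gives the Gromov–Wasserstein (GW) problem.

For graphs and all $n!$ permutations, the analogue of (1) gives $\sqrt{n^3\log n}$ queries. We use the GW relaxation to shrink the last factor of (1). Every isomorphism is approximated by a coupling that is described by polylogarithmically many pairs of vertices.

The obstacle is that the tester cannot afford to compute these matrices, so it cannot check directly that they have uniform marginals. We normalize them using each graph alone, in such a way that their total mass certifies their marginals. The total mass is again a bilinear statistic, and an analogue of (1) applies to it with dimension $n$.

### 1.1 Main results

**Theorem 1.** *For $n\ge4$ and $\varepsilon\in(0,1)$, isomorphism of two unknown $n$-vertex graphs has a non-adaptive $\varepsilon$-tester with*
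$$
O\big(\varepsilon^{-10}\,n\log^{7/2}n\big)
$$
*queries. For $\varepsilon\le1/4$, every non-adaptive $\varepsilon$-tester makes $\Omega(n\log n)$ queries.*

Recall that a transitive group is *primitive* if it preserves no nontrivial partition of the positions.

**Theorem 2.** *There is an absolute constant $C$ such that the following holds. Let $G$ be a primitive group of degree $N$ that does not contain the alternating group $\mathrm{Alt}(N)$. For every $\varepsilon\in(0,1)$ there is a non-adaptive $\varepsilon$-tester with $O(\varepsilon^{-10}\sqrt N\log^CN)$ queries. For $\varepsilon\le1/4$, every $\varepsilon$-tester makes $\Omega(\sqrt N)$ queries.*

We make three comments.

(i) With the $\Omega(n)$ bound of [FM08], Theorem 1 shows that their remaining case has complexity $\widetilde\Theta(n)$ for constant $\varepsilon\le1/4$. In particular, adaptivity saves at most logarithmic factors.

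(ii) The order of $G$ does not appear in Theorem 2. For $k$-uniform hypergraphs with fixed $k\ge2$, the complexity is $\widetilde\Theta(n^{k/2})$, whereas the general bound of [BC08] is $\widetilde O(n^{(k+1)/2})$.

(iii) The upper bounds allow weights in $[0,1]$, and the lower bounds use binary inputs. We count only queries and make no claim of computational efficiency.

### 1.2 Related work

**Graph isomorphism testing.** Describing a vertex by its adjacencies to a few guessed anchors goes back to [AFK02] and [FM08]. Comparing the resulting distributions as black boxes meets the $\Omega(n^{2/3})$ lower bound for closeness testing [Val11]. Onak and Sun [OS18] avoid this barrier by first learning the distances between neighbourhoods within each graph. We take that idea from them. The new ingredient is the normalization (4) together with Lemma 6, which reduces the comparison of distributions to counting weighted collisions.

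**Equivalence under a group action.** Babai and Chakraborty [BC08] gave a tester with $O(\sqrt{N\log|G|})$ queries for constant $\varepsilon$. They showed that this is essentially optimal for primitive groups under one-sided error. Section 2.1 is a variant of their tester. Theorem 2 determines the two-sided complexity when both strings are unknown.

**Gromov–Wasserstein and matrix scaling.** The GW distance is due to Mémoli [Mém11]. Our matrices have the form of an iterate of the entropic GW algorithm [SPKS16], which is also used in [HRS23]. Symmetric Sinkhorn scaling [Sin64] of a positive semidefinite kernel appears in the proof that Sinkhorn divergences are nonnegative [FSV+19]. Our rounding step extends Pikhurko's comparison of fractional and integral edit distances [Pik10].

**Correlation detection.** The non-adaptive lower bound is a truncated second moment computation of the kind used in [WXY23]. A related logarithmic factor was found in [HY25] for sampling induced subgraphs of correlated Gaussian matrices. Our bound allows arbitrary query sets.

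### 1.3 Notation

**Matrices and matchings.** For a nonnegative matrix $X$, let $|X|$ be the sum of its entries. We call $X$ *substochastic* if all row and column sums are at most one. Inequalities between matrices are entrywise. A *matching* is a set of pairs $(u,v)$ with distinct first coordinates and distinct second coordinates. We write $(m)_k=m(m-1)\cdots(m-k+1)$.

**Probability and asymptotics.** A *$p$-sample* of a finite set keeps each element independently with probability $p$. Logarithms are natural unless marked. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and a tilde hides logarithmic factors.

## 2 Isomorphism testers

Section 2.1 states an analogue of (1) in the query model. Section 2.2 builds a short list of alignments to which it can be applied, and Section 2.3 states the guarantees.

### 2.1 The product tester

Let $\mathcal F$ be a family of injections, each from some set of $M$ positions into $\mathcal X$. Let $Q_A,Q_B$ be independent $\rho$-samples of $\mathcal X$. For $\phi\in\mathcal F$, with sums over its domain, put
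$$
\operatorname{err}(\phi)=\frac1M\sum_e|A(e)-B(\phi e)|,\qquad
\widehat{\operatorname{err}}(\phi)=\frac1{\rho^2M}\sum_e|A(e)-B(\phi e)|\,\mathbf 1\{e\in Q_A\}\,\mathbf 1\{\phi e\in Q_B\}.
$$

**Lemma 1.** *Let $\theta,\lambda>0$ with $|\mathcal F|\le e^{\lambda-5}$, and let $\rho=\min\{1,\sqrt{3\lambda/(\theta M)}\}$. With probability at least $0.99$, every $\phi\in\mathcal F$ satisfies*
$$
\operatorname{err}(\phi)\le\theta\ \Rightarrow\ \widehat{\operatorname{err}}(\phi)\le2\theta,
\qquad
\operatorname{err}(\phi)\ge4\theta\ \Rightarrow\ \widehat{\operatorname{err}}(\phi)>2\theta .
$$

*Proof.* If $\rho=1$ the estimate is exact. Otherwise $\theta\rho^2M=3\lambda$. The summands lie in $[0,1]$ and are independent because $\phi$ is injective. By Chernoff's bounds (Appendix A), each $\phi$ fails with probability at most $e^{-\lambda}$. A union bound finishes the proof. ∎

The *product tester* takes $\mathcal F=G$, $\lambda=\log|G|+5$ and $\theta=\varepsilon/4$. It accepts if some $\phi$ has $\widehat{\operatorname{err}}(\phi)\le2\theta$. Its expected number of queries is
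$$
O\Big(\sqrt{N(1+\log|G|)/\varepsilon}\Big).\tag{2}
$$
Here and below, a tester rejects outright if its planned number of queries exceeds $100$ times the expectation. This makes the query bound hold in the worst case and adds at most $0.01$ to the error probability.

### 2.2 The coupling tester

Fix integers $n,k,\ell$ with $1\le k\le n/2$ and $D:=k\ell\ge2$. There are $\ell$ *classes* of vertices, each a copy of $[n]$. A position consists of a $k$-subset of each class, so $N=\binom nk^\ell$. The group $G=S_n^\ell$ permutes each class separately. Graphs are the case $k=2$, $\ell=1$, which the reader may keep in mind throughout.

Set
$$
\delta=\frac{\varepsilon^2}{10^5D^5},\quad t=\frac{2\log n}{\delta},\quad r=\Big\lceil\frac{8\log^3n}{\delta^4}\Big\rceil,\quad \Lambda=\frac{2\ell r\log N}{\delta^2},
$$
$$
p=\sqrt{\Lambda/n},\qquad m=\lceil(1-10\delta)\Lambda\rceil,\qquad\theta=20D\delta .
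$$
If $n<\delta^{-3}\Lambda$, we run the product tester. Otherwise $p\le\delta^{3/2}$ and $n,r\ge1/\delta$. We also have $\delta\Lambda\ge k$, so
$$
m\le\Lambda,\qquad (m)_k^\ell\ge(m-k)^D\ge(1-11D\delta)\Lambda^D\ge\Lambda^D/2.\tag{3}
$$

Fix a class $s$. A *context* is a position with one vertex of class $s$ removed. For graphs, a context is a single vertex. The set $\Omega$ of contexts satisfies $n\le|\Omega|\le2kN/n\le N$.

Let $A(u;\omega)$ be the entry obtained by adding the vertex $u$ to the context $\omega$, or $0$ if $u$ already belongs to $\omega$. For $\boldsymbol\omega\in\Omega^r$, the *signature* of $u$ is $A(u;\boldsymbol\omega)=(A(u;\omega_i))_{i\le r}$. The same notation applies to $B$. We compare signatures with the positive semidefinite kernel
$$
\kappa(x,y)=\exp\Big(-\frac tr\|x-y\|_1\Big).
$$

**Lemma 2.** *Let $K$ be a symmetric $n\times n$ matrix with positive entries and unit diagonal. There is a unique positive vector $a$, called the scaling of $K$, such that $(a_uK(u,v)a_v)_{u,v}$ is doubly stochastic. Its entries are at most one.*

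Steps 1–3 are run independently for each class $s$.

**Step 1 (weights).** Draw $\boldsymbol\omega$ uniformly from $\Omega^r$ and read the signatures of all $n$ vertices in $A$. Let $\widehat K_A(u,v)=\kappa(A(u;\boldsymbol\omega),A(v;\boldsymbol\omega))$, and let $a$ be its scaling. With a fresh draw, obtain $\widehat K_B$ and $b$ from $B$ in the same way.

**Step 2 (samples).** Independently draw $p$-samples $S,T$ of $[n]$, two $\sqrt{2r/|\Omega|}$-samples $\Omega_A,\Omega_B$ of $\Omega$, and uniform variables $\xi_{uv}\in[0,1]$ for $u,v\in[n]$. Read $A(u;\omega)$ on $S\times\Omega_A$ and $B(v;\omega)$ on $T\times\Omega_B$.

**Step 3 (short list).** A *candidate* is a pair $c=(\boldsymbol\omega,\boldsymbol\omega')\in\Omega^r\times\Omega^r$. It defines signatures $x_u=A(u;\boldsymbol\omega)$ and $y_v=B(v;\boldsymbol\omega')$, and the matrix
$$
\Gamma_c(u,v)=a_u\,\kappa(x_u,y_v)\,b_v\in[0,1].\tag{4}
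$$
Call $\{u,u'\}$ *distorted in $A$* if $\kappa(x_u,x_{u'})>e^{2\delta}\widehat K_A(u,u')$, and define distortion in $B$ likewise. The candidate is *clean* if $S$ contains no pair distorted in $A$ and $T$ contains no pair distorted in $B$. A *$c$-link* is a pair $(u,v)\in S\times T$ with $\xi_{uv}\le\Gamma_c(u,v)$.

Let $\mathcal M_s$ be the set of all matchings that consist of $m$ $c$-links for some clean candidate $c\in\Omega_A^r\times\Omega_B^r$. This list is determined by the entries already read.

**Step 4 (comparison).** Each $\mu\in\mathcal M_1\times\cdots\times\mathcal M_\ell$ induces an injection on $M=\binom mk^\ell$ positions. Apply Lemma 1 to this family with $\lambda=2m\ell\log n+5$. Read only the positions of $Q_A$ whose vertices all lie in the samples $S$, and those of $Q_B$ whose vertices all lie in the samples $T$. Accept if some $\mu$ has $\widehat{\operatorname{err}}(\mu)\le2\theta$.

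The queried positions depend only on the random choices, so the tester is non-adaptive.

### 2.3 Query optimality

**Theorem 3 (Upper bound).** *The coupling tester is an $\varepsilon$-tester for $S_n^\ell$ with $O(D^{27}\varepsilon^{-10}\sqrt N\log^{7/2}n)$ queries.*

**Theorem 4 (Lower bounds).** *Let $\varepsilon\le1/4$ and let $N$ be sufficiently large. Suppose an $\varepsilon$-tester makes at most $q_A$ queries to $A$ and at most $q_B$ queries to $B$.*

1. *If $G$ is transitive and $\log|G|\le N/10$, then $q_Aq_B\ge N/4$.*
2. *For graph isomorphism and a non-adaptive tester, $q_Aq_B\ge\frac1{40}\binom n2(\log_2n)^2$.*

Theorem 1 follows at once. Theorem 2 is derived in Section 5.1.

## 3 Proof of the upper bound

Section 3.1 counts the queries. In Sections 3.2 and 3.3 we may assume $n\ge\delta^{-3}\Lambda$, and we show that:

- for isomorphic inputs, with probability at least $0.89$ some listed $\mu$ has $\operatorname{err}(\mu)\le\theta$;
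- for $\varepsilon$-far inputs, with probability at least $0.99$ every listed $\mu$ has $\operatorname{err}(\mu)\ge4\theta$.

The lists are independent of $Q_A,Q_B$, so Lemma 1 then gives Theorem 3.

It is convenient to view $A$ and $B$ as arrays on $[n]^D$. Slot $j\in[D]$ has class $s(j)=\lceil j/k\rceil$, and an entry is zero if two slots of one class hold the same vertex. For nonnegative $n\times n$ matrices $X=(X_1,\dots,X_\ell)$, define the GW cost and the agreement by
$$
\mathcal C(X)=\sum_{\mathbf u,\mathbf v\in[n]^D}|A(\mathbf u)-B(\mathbf v)|\prod_{j=1}^DX_{s(j)}(u_j,v_j),\qquad
\mathcal A(X)=\prod_{j=1}^D|X_{s(j)}|-\mathcal C(X).
$$
A *block* is a $D$-tuple of pairs $(u_j,v_j)$ in which the $k$ pairs of each class are distinct and form a matching. A listed $\mu$ contains $(m)_k^\ell$ blocks, and $\operatorname{err}(\mu)$ is the average of $|A(\mathbf u)-B(\mathbf v)|$ over them.

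### 3.1 Number of queries

Step 1 reads at most $2\ell nr\le4\ell r\sqrt N$ entries, because $N\ge n^2/4$. In expectation, Step 2 reads at most
$$
2\ell\,pn\sqrt{2r|\Omega|}\le4\ell\sqrt{kr\Lambda N}.
$$
By (3), $M/N\ge p^{2D}/2$. Hence the expected cost of Step 4 is
$$
2\rho p^DN\le2\sqrt{6\lambda N/\theta}=O(\sqrt{r\Lambda N}).
$$
If instead $n<\delta^{-3}\Lambda$, then $\log|G|\le\ell\delta^{-3}\Lambda\log n$, and (2) is $O(\sqrt{\ell r\Lambda N})$.

In all cases the total is $O(\ell\sqrt{kr\Lambda N})$. Since $\log N\le D\log n$, this is $O(D^2\delta^{-5}\sqrt N\log^{7/2}n)$, which is the claimed bound.

### 3.2 Isomorphic inputs

The law of the tester is invariant under relabelling $B$, so we assume $B=A$.

#### 3.2.1 Good events

Fix a class and put
$$
d(u,v)=\frac1{|\Omega|}\sum_{\omega\in\Omega}|A(u;\omega)-A(v;\omega)|,\qquad K(u,v)=e^{-t\,d(u,v)}.
$$
The matrix $K$ is positive semidefinite. Call a matrix $K'$ *accurate* if $e^{-\delta}K\le K'\le e^\delta K$.

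When $|\Omega_A\cap\Omega_B|\ge r$, choose a uniformly random tuple $\boldsymbol\omega$ of $r$ distinct contexts from this intersection. Let $c=(\boldsymbol\omega,\boldsymbol\omega)$ and $K_c(u,v)=\kappa(x_u,x_v)$. Let $\mathcal G$ be the event that $c$ exists and that $\widehat K_A,\widehat K_B,K_c$ are all accurate.

**Lemma 3.** $\mathbb P(\mathcal G^c)\le e^{-r/4}+3n^{-2}$.

*Proof.* The size of $\Omega_A\cap\Omega_B$ is binomial with mean $2r$, so it is below $r$ with probability at most $e^{-r/4}$. Otherwise $\boldsymbol\omega$ is a uniform sample without replacement from $\Omega$.

For each of the three matrices and each pair $u,v$, Hoeffding's inequality shows that the empirical distance differs from $d(u,v)$ by more than $\delta/t$ with probability at most $2e^{-2r\delta^2/t^2}\le2n^{-4}$. Sum over the $\binom n2$ pairs. ∎

On $\mathcal G$ no pair is distorted, so $c$ is clean. The weights $a$ and $b$ come from independent draws, and the next lemma shows that they nearly agree.

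**Lemma 4.** *On $\mathcal G$, we have $\sum_v\min\{1,b_v/a_v\}\ge(1-5\delta)n$.*

#### 3.2.2 Construction of a matching

Condition on Step 1, on $\Omega_A,\Omega_B$ and on $c$, and suppose that $\mathcal G$ holds in every class. In each class define
$$
X(u,v)=e^{-2\delta}\,a_u\widehat K_A(u,v)\min\{a_v,b_v\}\,\mathbf 1\{d(u,v)\le\delta\}.
$$
This matrix is substochastic, and accuracy gives $X\le\Gamma_c$. Without the indicator, its mass would be $e^{-2\delta}\sum_v\min\{1,b_v/a_v\}\ge(1-7\delta)n$. The indicator removes at most $n^2e^{-t\delta}=1\le\delta n$. Thus $|X|\ge(1-8\delta)n$.

To bound the cost, change $\mathbf u$ into $\mathbf v$ one slot at a time. The difference at slot $j$ involves only one of $u_i,v_i$ for each $i\ne j$. Summing out the other one contributes a factor of at most one, by substochasticity. Restoring class subscripts,
$$
\mathcal C(X_1,\dots,X_\ell)\le\sum_{j=1}^Dn^{D-1}\sum_{u,v}X_{s(j)}(u,v)\,d_{s(j)}(u,v)\le D\delta n^D.\tag{5}
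$$

In each class let $\mathcal L=\{(u,v)\in S\times T:\xi_{uv}\le X(u,v)\}$, which is a set of $c$-links. Let $J$ count the ordered pairs of distinct members of $\mathcal L$ that share a row or a column. Then
$$
(1-8\delta)\Lambda\le\mathbb E|\mathcal L|\le\Lambda,\qquad \mathbb EJ\le2p^3n=2p\Lambda,\qquad\operatorname{Var}|\mathcal L|\le\mathbb E|\mathcal L|+\mathbb EJ\le3\Lambda.
$$
By the inequalities of Chebyshev and Markov, $|\mathcal L|\ge(1-9\delta)\Lambda$ and $J\le\delta\Lambda$, except with probability $3/(\delta^2\Lambda)+2\sqrt\delta$. Deleting the links that share a row or column leaves a matching of size at least $m$. Keep $m$ of its links and call the result $\mu_s$. Then $\mu_s\in\mathcal M_s$.

Let $Z_0$ be the sum of $|A(\mathbf u)-B(\mathbf v)|$ over all blocks formed from the sets $\mathcal L$. The pairs of a block are present independently, so (5) gives $\mathbb EZ_0\le D\delta\Lambda^D$. With probability at least $0.9$ we have $Z_0\le10D\delta\Lambda^D$. By (3), in that case
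$$
\operatorname{err}(\mu)\le Z_0/(m)_k^\ell\le20D\delta=\theta.
$$
The total failure probability is at most
$$
0.1+\ell\Big(e^{-r/4}+\frac3{n^2}+\frac3{\delta^2\Lambda}+2\sqrt\delta\Big)\le0.11 .
$$

### 3.3 Far inputs

Now assume $\operatorname{dist}_G(A,B)\ge\varepsilon$, and condition on an arbitrary outcome of Step 1. Fix a tuple $\mathbf c=(c_1,\dots,c_\ell)$ of candidates, not necessarily drawn from the sampled contexts. Say that $\mathbf c$ *deceives* if every $c_s$ is clean and there are matchings $\mu_s$ of $m$ $c_s$-links with $\operatorname{err}(\mu)<4\theta$. We will prove
$$
\mathbb P(\mathbf c\text{ deceives})\le3\ell\,e^{-2\delta^2\Lambda}=3\ell N^{-4\ell r}.\tag{6}
$$
There are at most $N^{2\ell r}$ tuples, so a union bound then completes the proof.

This is a second condition of the form (1). The product $\mathbb E|S|\cdot\mathbb E|T|=n\Lambda$ exceeds the dimension $n$ times the logarithm of the number of tuples, by a factor of at least $\delta^{-2}$.

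#### 3.3.1 Exceptional vertices

A candidate that has a reasonable chance of being clean distorts few pairs, apart from those at a few vertices.

**Lemma 5.** *Let $H$ be a graph on $[n]$ and let $S$ be a $p$-sample, where $p^2n=\Lambda$. At least one of the following holds.*

1. *$S$ spans no edge of $H$ with probability at most $e^{-\delta\Lambda/12}$.*
2. *There is $U\subseteq[n]$ with $p|U|\le\delta\Lambda$ such that at most $\delta n$ ordered pairs of vertices outside $U$ are adjacent.*

Apply the lemma to the $2\ell$ graphs of distorted pairs. If the first alternative holds for any of them, (6) follows because $\delta\le1/24$.

Otherwise each graph has a set $U$ of *exceptional* vertices. Let $\Gamma_s'$ be $\Gamma_{c_s}$ with its exceptional rows and columns set to zero. Neither these sets nor these matrices depend on $S$, $T$ or $\xi$.

#### 3.3.2 A mass–marginal inequality

The following lemma explains the normalization (4). The mass of $\Gamma_s'$ cannot be much larger than $n$, and it is close to $n$ only if both marginals are almost uniform.

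**Lemma 6.** *Each $\Gamma'=\Gamma'_s$ satisfies $|\Gamma'|\le(1+4\delta)n$. If $|\Gamma'|\ge(1-104D\delta)n$, then both marginals of $\Gamma'/|\Gamma'|$ are within $15\sqrt{D\delta}$ of uniform in total variation.*

*Proof.* Let $f,g\in[0,1]^n$, and let all sums run over non-exceptional vertices. Then
$$
\begin{aligned}
2f^\top\Gamma'g
&\overset{\rm(a)}\le\sum_{u,u'}f_uf_{u'}a_ua_{u'}\kappa(x_u,x_{u'})+\sum_{v,v'}g_vg_{v'}b_vb_{v'}\kappa(y_v,y_{v'})\\
&\overset{\rm(b)}\le e^{2\delta}\big(\|f\|_2^2+\|g\|_2^2\big)+2\delta n
\ \le\ \|f\|_2^2+\|g\|_2^2+8\delta n .
\end{aligned}
$$
Step (a) is the positive semidefiniteness of $\kappa$ on the signatures of both inputs together. In (b), each of the at most $2\delta n$ distorted terms is at most one. The other terms are bounded using $e^{2\delta}\widehat K_A$ and $e^{2\delta}\widehat K_B$, and a doubly stochastic matrix has operator norm one.

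Taking $f=g=\mathbf 1$ proves the first claim. For the second, let $W\subseteq[n]$ and $\sigma=15\sqrt{D\delta}<1$. Take $f=\mathbf 1-\sigma\mathbf 1_W$ and $g=\mathbf 1$ to get
$$
|\Gamma'|-\sigma\,\Gamma'(W\times[n])\le n-\sigma|W|+\frac{\sigma^2n}2+4\delta n.
$$
Since $D\ge2$, it follows that
$$
\frac{\Gamma'(W\times[n])}n\ge\frac{|W|}n-\frac\sigma2-\frac{106D\delta}\sigma\ge\frac{|W|}n-14.6\sqrt{D\delta}.
$$
Normalizing by $|\Gamma'|$ instead of $n$ lowers this bound by at most $4\delta\le0.4\sqrt{D\delta}$. As $W$ is arbitrary, the first marginal is as claimed. The second is symmetric. ∎

#### 3.3.3 Upper bound on the agreement

We next return from couplings to permutations.

**Lemma 7.** *Let $n\ge2D^2$. Let $\nu=(\nu_1,\dots,\nu_\ell)$ be probability distributions on $[n]^2$ whose marginals are within $\tau$ of uniform in total variation. Then*
$$
\operatorname{dist}_G(A,B)\le4D\big(\mathcal C(\nu)+2D\tau\big).
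$$

We claim that
$$
\mathcal A(\Gamma_1',\dots,\Gamma_\ell')\le(1-100D\delta)\,n^D.\tag{7}
$$
Suppose not. The agreement is at most $\prod_j|\Gamma'_{s(j)}|$, and each factor is at most $(1+4\delta)n$. Hence every $|\Gamma_s'|$ is at least $(1-104D\delta)n$. For $\nu_s=\Gamma_s'/|\Gamma_s'|$ we also get
$$
\mathcal C(\nu)\le1-(1-100D\delta)(1+4\delta)^{-D}\le104D\delta.
$$
Lemmas 6 and 7 now give
$$
\operatorname{dist}_G(A,B)\le4D\big(104D\delta+30D\sqrt{D\delta}\big)\le124D^{5/2}\sqrt\delta<\varepsilon,
$$
a contradiction.

#### 3.3.4 From the matrices to the samples

The matchings $\mu_s$ are chosen after the samples are seen. We handle all choices at once by a factorial moment bound, as in the upper-tail argument for disjoint occurrences in [Jan90].

Give each block the weight $1-|A(\mathbf u)-B(\mathbf v)|$, and let $h=\lfloor\delta\Lambda/k\rfloor$. Consider the sequences of $h$ blocks such that, in every class $s$, the $hk$ pairs are distinct, form a matching, and are $c_s$-links with non-exceptional endpoints. Let $Z$ be the sum over these sequences of the product of the $h$ weights.

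The pairs of a matching are links independently, each with probability $p^2\Gamma_{c_s}(u,v)$. Dropping the matching condition after taking expectations, we obtain from (7)
$$
\mathbb EZ\le\big(p^{2D}\mathcal A(\Gamma_1',\dots,\Gamma_\ell')\big)^h\le\big((1-100D\delta)\Lambda^D\big)^h.\tag{8}
$$

By Chernoff's bound, each of the $2\ell$ samples contains at most $2\delta\Lambda$ exceptional vertices, except with probability $2\ell e^{-\delta\Lambda/3}$. Suppose that this holds and that $\mathbf c$ deceives through $\mu$.

Choose $h$ blocks of $\mu$ in turn. At each turn, forbid the pairs that have an exceptional endpoint or were used earlier. In each class at most $4\delta\Lambda+hk\le5\delta\Lambda$ pairs are forbidden. By (3), the available blocks have total weight at least
$$
(m)_k^\ell(1-4\theta)-D\cdot5\delta\Lambda\cdot m^{D-1}\ge(1-96D\delta)\Lambda^D.
$$
Therefore $Z\ge((1-96D\delta)\Lambda^D)^h$. By (8) and Markov's inequality, this has probability at most
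$$
\Big(\frac{1-100D\delta}{1-96D\delta}\Big)^h\le e^{-4D\delta h}\le e^{-2\delta^2\Lambda},
$$
where we used $h\ge\delta\Lambda/(2k)$. Adding the two failure probabilities proves (6), and hence Theorem 3. ∎

## 4 Proof of the lower bounds

### 4.1 Construction of the priors

Under $P_0$, let $A$ and $B$ be independent uniform binary strings. Under $P_1$, draw $A$ and $g\in G$ uniformly and set $B(ge)=A(e)$. Hoeffding's inequality gives
$$
P_0\big(\operatorname{dist}_G(A,B)<1/4\big)\le|G|e^{-N/8}=o(1).
$$
So for some fixing of the tester's coins, the laws of its transcript under $P_0$ and $P_1$ are at total variation distance at least $1/3-o(1)$.

The first part of Theorem 4 is the birthday argument of [FM08]. Fix a transcript $z$. By transitivity, $g$ maps a queried position of $A$ to a queried position of $B$ with probability at most $q_Aq_B/N$. Given any other $g$, the transcript $z$ has the same probability as under $P_0$. Thus $P_1(z)\ge(1-q_Aq_B/N)P_0(z)$, and the total variation distance is at most $q_Aq_B/N$. This proves the first part.

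### 4.2 Second moment method

For the second part, the query sets $E_A,E_B$ are fixed graphs on $[n]$. Write the answers as signs, and let $O_\pi=\{e\in E_A:\pi e\in E_B\}$. Given the permutation $\pi$, the likelihood ratio is
$$
L_\pi=\prod_{e\in O_\pi}\big(1+A(e)B(\pi e)\big)=\sum_{F\subseteq O_\pi}\ \prod_{e\in F}A(e)\prod_{e\in\pi F}B(e).
$$
By orthogonality of characters,
$$
\mathbb E_0\big[(L_\pi-1)(L_{\pi'}-1)\big]=\#\{\emptyset\ne F\subseteq O_\pi:\pi'F=\pi F\}.\tag{9}
$$

Let $R=(\log_2n)^2/4$ and suppose $q_Aq_B\le NR/10$. Since $\mathbb E|O_\pi|\le q_Aq_B/N$, the event $\mathcal E=\{|O_\pi|\le R\}$ has probability at least $0.9$.

On $\mathcal E$, the graph $O_\pi$ covers at most $2R$ vertices. Any $v$ of them span at most $\min\{R,v^2\}\le v\sqrt R$ of its edges. If $F$ covers exactly $v$ vertices, then $\pi'F=\pi F$ has probability at most $\binom nv^{-1}$ over a uniform $\pi'$. Because (9) is nonnegative, we may drop the restriction to $\mathcal E$ for $\pi'$. This gives
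$$
\mathbb E_0\Big(\mathbb E_\pi\big[(L_\pi-1)\mathbf 1_{\mathcal E}\big]\Big)^2\le\sum_{v\ge2}\Big(\frac{2R}n\Big)^v2^{v\sqrt R}=\sum_{v\ge2}\Big(\frac{2R}{\sqrt n}\Big)^v=o(1).
$$
The total variation distance is therefore at most $\mathbb P(\mathcal E^c)+o(1)\le0.1+o(1)$, a contradiction. ∎

## 5 Discussions

### 5.1 General primitive groups

The actions of Section 2.2 account for essentially all large primitive groups. Maróti [Mar02, Theorem 1.1] proved, using the classification of finite simple groups, that a primitive group $G$ of degree $N$ satisfies one of the following:

1. $\mathrm{Alt}(n)^\ell\le G\le S_n\wr S_\ell$, where $S_n$ acts on $k$-subsets and the wreath product has the product action of degree $N=\binom nk^\ell$;
2. $G$ is one of the Mathieu groups $M_{11},M_{12},M_{23},M_{24}$ in its 4-transitive action;
3. $|G|<N^{1+\lfloor\log_2N\rfloor}$.

*Proof of Theorem 2.* In cases 2 and 3 the product tester suffices, by (2).

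In case 1 we may take $k\le n/2$. We have $D\ge2$ because $G$ does not contain $\mathrm{Alt}(N)$. Also $D\le\log_2N$ and $n\le2\sqrt N$. If $n<4D/\varepsilon$, then $\log|G|=O(\varepsilon^{-1}\log^3N)$ and the product tester again suffices.

Otherwise let $H$ be the image of $G$ in $S_\ell$, and put $\bar G=S_n\wr H$. Every element of $\bar G$ differs from an element of $G$ by at most one transposition in each class. These transpositions move at most a fraction $2D/n\le\varepsilon/2$ of the positions. Hence
$$
\operatorname{dist}_G(A,B)-\frac\varepsilon2\le\operatorname{dist}_{\bar G}(A,B)=\min_{\eta\in H}\operatorname{dist}_{S_n^\ell}(A,B\circ\eta)\le\operatorname{dist}_G(A,B).
$$
It is therefore enough to run the coupling tester with parameter $\varepsilon/2$ on each pair $(A,B\circ\eta)$.

These runs can share their queries. The random choices that determine the queries to $B$ are independent of all other choices, and their law is invariant under permuting the classes. Relabelling one draw of them by $\eta$ gives a valid run on $(A,B\circ\eta)$ that reads the same entries.

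Repeat this $O(1+\log|H|)=O(\log^2N)$ times and take a majority for each $\eta$. Accept if some $\eta$ is accepted. A union bound over $H$ and Theorem 3 give the upper bound.

In all three cases $\log|G|=O(\sqrt N\log^2N)$, so the lower bound follows from Theorem 4. ∎

### 5.2 Remaining questions

For graphs, the non-adaptive complexity lies between $n\log n$ and $n\log^{7/2}n$, and we have not optimized the dependence on $\varepsilon$. Section 4.2 uses that the query sets are fixed, so it does not rule out an adaptive tester with $O(n)$ queries.

Our proof also does not cover tolerant testing, where the distance must be estimated to within an additive constant. When one graph is known, that problem is treated in [CGMS21].

## Appendix A Auxiliary facts

**Chernoff bounds.** Let $Z$ be a sum of independent $[0,1]$-valued variables. If $\mathbb EZ\le z$, then $\mathbb P(Z\ge2z)\le e^{-z/3}$. If $\mathbb EZ\ge z$, then $\mathbb P(Z\le z/2)\le e^{-z/8}$.

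**Hoeffding's inequality** [Hoe63]. The mean of $r$ samples from a population in $[0,1]$, drawn with or without replacement, differs from its expectation by more than $x$ with probability at most $2e^{-2rx^2}$.

**Janson's inequality** [Jan90]. Let $I_e$ indicate that a $p$-sample contains the set $e$, for $e$ in a finite family. Put $z=\sum_e\mathbb EI_e$ and $\bar\Delta=\sum_{e\cap f\ne\emptyset}\mathbb EI_eI_f$, where the sum is over ordered pairs and includes $e=f$. Then $\mathbb P(\sum_eI_e=0)\le\exp(-z^2/(2\bar\Delta))$.

**The Laplace kernel.** For $\gamma>0$, the kernel $e^{-\gamma\|x-y\|_1}$ is positive semidefinite, because $e^{-\gamma\|x\|_1}$ is the characteristic function of a vector of independent Cauchy variables.

## Appendix B Deferred proofs in Sections 2 and 3

### B.1 Proof of Lemma 2

The function $z\mapsto\frac12\sum_{u,v}K(u,v)e^{z_u+z_v}-\sum_uz_u$ is strictly convex and tends to infinity with $\|z\|$, because of its diagonal terms. It thus has a unique critical point. With $a_u=e^{z_u}$, the critical point equations read $a_u(Ka)_u=1$. Since $K(u,u)=1$, they imply $a_u^2\le1$. ∎

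### B.2 Proof of Lemma 4

Put $\alpha_u=a_u(Ka)_u$ and $\beta_u=b_u(Kb)_u$. By accuracy, both are within $2\delta$ of one. Let $w_u=|a_u-b_u|/\sqrt{a_ub_u}$, so that $(a_u+b_u)/\sqrt{a_ub_u}=\sqrt{w_u^2+4}\le w_u+2$. Since $K$ is positive semidefinite,
$$
0\le(a-b)^\top K(a-b)=\sum_u(a_u-b_u)\Big(\frac{\alpha_u}{a_u}-\frac{\beta_u}{b_u}\Big)\le-\sum_uw_u^2+2\delta\sum_uw_u(w_u+2).
$$
Thus $(1-2\delta)\sum_uw_u^2\le4\delta\sum_uw_u$. By Cauchy–Schwarz, $\sum_uw_u\le4\delta n/(1-2\delta)\le5\delta n$. Finally, $\min\{1,b_u/a_u\}\ge1-w_u$. ∎

### B.3 Proof of Lemma 5

Let $\Delta=\lceil1/p\rceil$, and let $F$ be a maximal set of edges of $H$ with all degrees at most $\Delta$. Let $U$ be the set of vertices of degree exactly $\Delta$ in $F$. By maximality, every edge of $H$ that avoids $U$ belongs to $F$.

If $2|F|\le\delta n$, then $p|U|\le2p|F|/\Delta\le\delta\Lambda$, and the second alternative holds.

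Otherwise apply Janson's inequality to $F$. Here $z=p^2|F|>\delta\Lambda/2$ and $\bar\Delta\le z(1+2(\Delta-1)p)\le3z$. So $S$ spans no edge with probability at most $e^{-z/6}\le e^{-\delta\Lambda/12}$. ∎

### B.4 Proof of Lemma 7

Draw $(u,v)$ from $\nu_s$ and couple each coordinate maximally with a uniform vertex. This changes the pair with probability at most $2\tau$, and the new law $\tilde\nu_s$ has uniform marginals. Hence
$$
\zeta:=\mathcal C(\tilde\nu)\le\mathcal C(\nu)+2D\tau.
$$
By Birkhoff's theorem, $\tilde\nu_s$ is the law of $(u,\sigma u)$ for a uniform $u$ and an independent random permutation $\sigma$. Draw such a permutation $\sigma_j$ independently for each slot $j$, using the law for class $s(j)$.

Write $B^{\boldsymbol\sigma}(\mathbf u)=B(\sigma_1u_1,\dots,\sigma_Du_D)$, and let $\|\cdot\|$ be the mean absolute value over $[n]^D$. Then $\mathbb E\|A-B^{\boldsymbol\sigma}\|=\zeta$.

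Replacing $\sigma_j$ by $\sigma'$ changes $B^{\boldsymbol\sigma}$ by an array of some norm $\Delta_j(\sigma_j,\sigma')$. A change of variables shows that this norm does not depend on the permutations in the other slots. If $\sigma'$ is a fresh copy of $\sigma_j$, the triangle inequality through $A$ gives $\mathbb E\Delta_j(\sigma_j,\sigma')\le2\zeta$.

Now, one slot at a time, replace each $\sigma_j$ by the permutation in the first slot of its class. In each nontrivial replacement the two permutations are independent and identically distributed, so the expected change is at most $2\zeta$. The result is a random $\pi\in S_n^\ell$ with $\mathbb E\|A-B^\pi\|\le2D\zeta$.

A fraction at least $1-D^2/n\ge1/2$ of $[n]^D$ represents positions, and each position is represented equally often. Therefore $\operatorname{dist}_G(A,B)\le4D\zeta$. ∎
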